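\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CK}{\C_{\mathcal K}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\gO}{g_{\O}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{Functions of Green Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a dilation of the variable by a universal factor, the functions that preserve symmetric potential matrices when applied entrywise. If $F$ is such a function and $F(0)=0$, then $\log F$ is convex in $\log a$ and $F(a)/a$ is nondecreasing. Conversely, for every $F$ with these two properties there is an exact preserver between $F(a/e)$ and $F(ea)$. The proof rests on a new criterion: $F$ is a preserver whenever $F'^2/F''$ is a concave function of $aF'(a)$. The criterion also shows that the Laplace transform of any log-concave density is a preserver. For Brownian Motion in $\RR^d$, $d\ge3$, we characterize, up to constants, the functions of subcritical growth that turn the Green kernel of every regular open set into the Green kernel of a Feller process.
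\end{abstract}

\section{Introduction and Main Results}

This paper is about the functions $F$ for which $F(g)$ is a Green kernel whenever $g$ is one. We consider both Green matrices of finite Markov chains and the Green kernel $\gO$ of Brownian Motion (BM) killed on leaving an open set $\O\subset\RR^d$.

A nonsingular nonnegative matrix $U$ is a \emph{potential} if $U^{-1}$ has nonpositive off-diagonal entries and nonnegative row sums. These are the Green matrices of transient continuous time Markov chains. If $U^t$ is also a potential, for instance if $U$ is symmetric, then $U$ is a \emph{bi-potential}.

Throughout, $F:\RR_+\to\RR_+$ is continuous with $F(0)=0$, and $F(U)=(F(U_{ij}))_{ij}$. We call $F$ a \emph{preserver} if $F(U)$ is a bi-potential for every bi-potential $U$, of any order. A nonnegative constant can always be added afterwards (Lemma \ref{lem:A1}). Let $\G$ be the class of functions $F$, positive on $(0,\infty)$, such that
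$$
y\mapsto\log F(e^y)\ \text{ is convex on }\RR\qquad\text{and}\qquad a\mapsto F(a)/a\ \text{ is nondecreasing}.
$$
The first property is known as geometric convexity. Our main result is the following.

\begin{theorem}\label{the:1}
\begin{enumerate}
\item[(i)] If $F$ maps the symmetric potentials of order at most $3$ to potentials, then $F\in\G$.
\item[(ii)] For every $F\in\G$ there is a preserver $\widetilde F$ such that, for all $a>0$ and all $\e>0$,
\begin{equation}\label{eq:main}
\e\,F(e^{-\e}a)\le\widetilde F(a)\le\e^{-1}F(e^{\e}a).
\end{equation}
In particular, $F(a/e)\le\widetilde F(a)\le F(ea)$.
\item[(iii)] $F$ maps all potentials to potentials if and only if $F(a)=ca^\beta$ with $c>0$ and $\beta\ge1$.
\end{enumerate}
\end{theorem}

Part (ii) is deduced from a criterion that does not depend on the order of the matrix.

\begin{theorem}\label{the:2}
Assume that $F$ is of class $\C^2$ on $(0,\infty)$, with $F'>0$ and $F''>0$ there. If $F'(a)^2/F''(a)$ is a concave function of $aF'(a)$, then $F$ is a preserver.
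\end{theorem}

For Laplace transforms the criterion gives the next result.

\begin{theorem}\label{the:3}
Let $m\ne0$ be a positive measure on $(0,\infty)$ such that $L(a)=\int e^{\zeta a}\,m(d\zeta)$ is finite for all $a\ge0$. If $m$ has a log-concave density, or if $LL''\le\frac32L'^2$ on $\RR_+$, then $L-L(0)$ is a preserver.
\end{theorem}

We turn to BM. Put $\Gamma(r)=C(d)r^{2-d}$ for $d\ge3$, with $C(d)$ chosen so that $g_{\RR^d}(x,y)=\Gamma(\|x-y\|)$, and put $\Gamma(r)=\frac1\pi\log^+(1/r)$ for $d=2$. A kernel $k$ on $\O$ is the \emph{Green kernel} of a Feller semigroup $(P_t)_t$ on $\C_0(\O)$ if
$$
\int_\O k(x,y)f(y)\,dy=\int_0^\infty P_tf(x)\,dt\qquad\text{for all }f\in\CK(\O),\ x\in\O .
$$

\begin{theorem}\label{the:4}
\begin{enumerate}
\item[(i)] Let $d\ge2$ and let $\O\subset\RR^d$ be a regular open set, bounded if $d=2$. If $F$ is a preserver and $\int_{B(0,1)}F(\Gamma(\|y\|))\,dy<\infty$, then $F(\gO)$ is the Green kernel of a unique Feller semigroup.
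\item[(ii)] Let $d\ge3$. Assume that $F$ is nondecreasing and positive on $(0,\infty)$, and that for some $\beta<\frac d{d-2}$
\begin{equation}\label{eq:sub}
F(ta)\le Ct^\beta F(a)\qquad\text{for all }t\ge1,\ a>0.
\end{equation}
Then $F$ is comparable to a member of $\G$ if and only if $F$ is comparable to a function $\widetilde F$ such that $\widetilde F(\gO)$ is the Green kernel of a Feller semigroup for every regular open set $\O\subset\RR^d$.
\end{enumerate}
\end{theorem}

\begin{remark}
For general potentials, Theorem \ref{the:1} is an exact classification. For symmetric potentials and bi-potentials it is a classification up to \eqref{eq:main}, and we do not obtain an exact necessary and sufficient condition. Some loss is unavoidable in a statement involving $\G$, because not every member of $\G$ is a preserver (Proposition \ref{pro:sharp}).
\end{remark}

The subject began with Neumann's conjecture \cite{neumann} that the Hadamard square of an inverse $M$-matrix is an inverse $M$-matrix. This was proved for integer powers by Chen \cite{chen1}, and for all real powers $\beta\ge1$ by Chen \cite{chen2} and by Dellacherie, Mart\'inez and San Mart\'in \cite{dms2009}. The exponentials and $a+a^2$ are also known to be preservers, see \cite{dms2012,book}. Eisenbaum \cite{eisenbaum} extended the result on powers to continuous Green functions.

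Our starting point is the paper \cite{ddmsv} of Dellacherie, Duarte, Mart\'inez, San Mart\'in and Vandaele, which treats powers and exponentials of $\gO$. Its authors ask which functions of a Green kernel are Green kernels, and point out that this is unknown even for matrices. They also record the conjecture that all Laplace transforms of positive measures, and all absolutely monotone functions, have this property. That would parallel Schoenberg's theorem \cite{schoenberg} on positive definite matrices. Theorem \ref{the:1} shows that the relevant property here is geometric convexity. By H\"older's inequality, every nonzero absolutely monotone function vanishing at $0$ belongs to $\G$. Thus, for bi-potentials, the conjecture holds up to the dilation \eqref{eq:main}, and by Theorem \ref{the:3} it holds exactly for log-concave measures.

\medskip

Section \ref{sec:2} contains the main new argument, a maximum principle on the simplex of sub-probability measures, and the proof of Theorem \ref{the:2}. In Section \ref{sec:3} we prove Theorem \ref{the:1}. The function $\widetilde F$ is explicit, and is obtained by smoothing the inverse of $F$. In Section \ref{sec:4} we reduce Theorem \ref{the:3} to a moment inequality and prove that inequality. Section \ref{sec:5} deals with BM, using the approximation scheme of \cite{ddmsv}. The Appendix collects the known facts on potential matrices that we use.

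\begin{example}
Let $\O\subset\RR^2$ be a bounded regular open set and $0<\alpha<2\pi$. The uniform density on $(0,\alpha)$ is log-concave, so $(e^{\alpha\gO}-1)/\gO-\alpha$ is the Green kernel of a Feller semigroup. The same holds for $\int(e^{\zeta\gO}-1)\,m(d\zeta)$ if $m\neq0$ is any finite measure on $[\alpha/\kappa,\alpha]$, where $\kappa=2+\sqrt3$. Indeed, Kantorovich's inequality gives $LL''/L'^2\le(1+\kappa)^2/(4\kappa)=\frac32$.
\end{example}

One motivation given in \cite{ddmsv} is the need for large parametric families of preservers, with which to model a chain through its potential. The preservers built in Section \ref{sec:3} form such a family. They are indexed by a sub-probability measure on $\RR_+$ and a scale, and they approximate every preserver in the sense of \eqref{eq:main}.

\medskip

We write $\CK(\O)$ and $\C_0(\O)$ for the continuous functions on $\O$ that have compact support and that vanish at infinity, respectively. Feller semigroups are sub-Markov. Two positive functions are comparable, written $\asymp$, if their ratio is bounded above and away from $0$. The submatrix of $U$ with rows in $A$ and columns in $B$ is $U_{AB}$.

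\section{A maximum principle for bi-potentials, proof of Theorem \ref{the:2}}
\label{sec:2}

In this section $F$ satisfies the hypotheses of Theorem \ref{the:2}, and $H=F'^2/F''$. The map $a\mapsto aF'(a)$ is an increasing bijection of $(0,\infty)$. A supporting line of a positive concave function on $(0,\infty)$ has nonnegative intercept. Hence, for every $c>0$ there are $\lambda\ge0$ and $\alpha\in\RR$ such that
\begin{equation}\label{eq:tangent}
H(a)\le\lambda+\alpha\,aF'(a)\quad\text{for all }a>0,\quad\text{with equality at }a=c.
\end{equation}

Given a finite set $E$, let $\Sigma=\{\nu\in\RR_+^E:\sum_j\nu_j\le1\}$. The extreme points of $\Sigma$ are $0$ and the $\delta_z$, $z\in E$. The function $\Phi$ in the next statement is a difference of convex functions and is not convex in general.

\begin{proposition}\label{pro:max}
Let $U$ be a bi-potential indexed by $E$, let $x\in E$ and $\mu\in\Sigma$. Then
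$$
\Phi(\nu)=\sum_{i\in E}\mu_iF\big((U\nu)_i\big)-F\big((U\nu)_x\big)
$$
attains its maximum over $\Sigma$ at an extreme point.
\end{proposition}

\begin{proof}
For $\e>0$ put $\Phi_\e(\nu)=\Phi(\nu)+\e\sum_ie^{-(U\nu)_i}$. It suffices to show that every maximizer $\nu$ of $\Phi_\e$ is extreme, and to let $\e\downarrow0$.

Suppose that $\nu\pm\omega\in\Sigma$ for some $\omega\ne0$. Set $M=U^{-1}$, $u=U\nu$, $v=U\omega\ne0$ and $I=\{i:u_i>0\}$. Since $|\omega|\le\nu$, we have $|v|\le u$, so $v$ vanishes outside $I$. Thus $t\mapsto\Phi_\e(\nu+t\omega)$ is $\C^2$ near $0$, and its second derivative at $0$ is nonpositive. The term in $\e$ contributes a strictly positive amount to this derivative. Therefore $c=u_x$ is positive and
\begin{equation}\label{eq:second}
\sum_{i\in I}\mu_iF''(u_i)v_i^2<F''(c)v_x^2 .
\end{equation}

We contradict \eqref{eq:second} by using the first order condition in another direction. Take $\lambda,\alpha$ as in \eqref{eq:tangent} and define
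$$
\gamma=\frac{F''(c)v_x}{F'(c)},\qquad w=2\gamma v-\gamma^2\alpha u,\qquad\eta=-Mw^+,
$$
where $w^+$ is the coordinatewise positive part. Note that $w$ vanishes outside $I$.

We claim that $\nu+t\eta\in\Sigma$ for small $t>0$. Let $i$ be such that $\nu_i=0$. Then $\omega_i=0$, and so $(Mw)_i=0$. The off-diagonal entries of $M$ are nonpositive. Hence $(Mw^+)_i\le(Mw)_i=0$ if $w_i>0$, and $(Mw^+)_i\le0$ if $w_i\le0$. In both cases $\eta_i\ge0$. Moreover, $\sum_i\eta_i=-(\ind^tM)w^+\le0$, because the column sums of $M$ are nonnegative. This proves the claim.

We have $U(\nu+t\eta)=u-tw^+$, and the right derivative of $\Phi_\e(\nu+t\eta)$ at $t=0$ is nonpositive. That is,
\begin{equation}\label{eq:first}
\sum_{i\in I}\mu_iF'(u_i)w_i^+\ge F'(c)w_x^++\e\sum_ie^{-u_i}w_i^+\ge F'(c)w_x .
\end{equation}

For $i\in I$, completing the square and using \eqref{eq:tangent}, we get
$$
F''(u_i)v_i^2\ge2\gamma F'(u_i)v_i-\gamma^2H(u_i)\ge F'(u_i)w_i-\gamma^2\lambda ,
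$$
and both inequalities are equalities for $i=x$. The left side is nonnegative and $\lambda\ge0$, so we may replace $w_i$ by $w_i^+$ in the last expression. Summing against $\mu$, whose mass is at most $1$, and using \eqref{eq:first}, we obtain
$$
\sum_{i\in I}\mu_iF''(u_i)v_i^2\ge\sum_{i\in I}\mu_iF'(u_i)w_i^+-\gamma^2\lambda\ge F'(c)w_x-\gamma^2\lambda=F''(c)v_x^2 .
$$
This contradicts \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:2}]
Let $U$ be a bi-potential indexed by $E$, and let $K=F(U)$. We use induction on $|E|$, the case $|E|=1$ being clear. By Lemma \ref{lem:A2}, the principal minors of $K$ are positive and $K^{-1}$ has nonnegative row and column sums. It remains to show that $(K^{-1})_{xy}\le0$ for $x\ne y$. With $B=E\setminus\{x,y\}$, the Schur complement formula gives
$$
(K^{-1})_{xy}=-\frac{\det K_{BB}}{\det K}\left(K_{xy}-\mu K_{By}\right),\qquad\mu=K_{xB}K_{BB}^{-1}.
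$$
So we must prove that $\mu K_{By}\le K_{xy}$. This is obvious if $B$ is empty.

Otherwise, let $E'=B\cup\{x\}$ and $U'=U_{E'E'}$. By induction, $F(U')$ is a bi-potential. Lemma \ref{lem:A1}(ii) then shows that $\mu$ is a sub-probability on $B$ and that $\mu K_{Bz}\le K_{xz}$ for all $z\in E'$. Thus the function $\Phi$ attached to $U',x,\mu$ is nonpositive at all extreme points. By Proposition \ref{pro:max}, $\Phi\le0$.

Now apply Lemma \ref{lem:A1}(ii) to $U^t$. It gives a sub-probability $\nu$ on $B$ with $U_{By}=U_{BB}\nu$ and $U_{xy}\ge U_{xB}\nu$. Hence
$$
\mu K_{By}=\sum_{i\in B}\mu_iF\big((U'\nu)_i\big)\le F\big((U'\nu)_x\big)\le F(U_{xy})=K_{xy}.\qedhere
$$
\end{proof}

For $F(a)=a^\beta$ with $\beta>1$ we have $H=aF'/(\beta-1)$. So the powers are the case in which the concave function of Theorem \ref{the:2} is linear.

\section{Geometrically convex functions, proof of Theorem \ref{the:1}}
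\label{sec:3}

\subsection{Necessary conditions}

We start with (i). Matrices of order $1$ show that $F>0$ on $(0,\infty)$. For $s>0$, $0<p<1$ and $0<\delta<a$, consider
$$
U_1=s\begin{pmatrix}1&p&p^2\\p&1&p\\p^2&p&1\end{pmatrix},\qquad
U_2=\begin{pmatrix}2a&\delta&a\\\delta&2a&a\\a&a&a^2/\delta\end{pmatrix}.
$$
Up to positive factors, the rows of $U_1^{-1}$ are $(1,-p,0)$, $(-p,1+p^2,-p)$, $(0,-p,1)$, and those of $U_2^{-1}$ are $(a,0,-\delta)$, $(0,a,-\delta)$, $(-a,-a,2a+\delta)$. So both matrices are symmetric potentials.

Lemma \ref{lem:A1}(ii), applied to $F(U_1)$ with $B=\{2\}$, gives $F(ps)^2\le F(s)F(p^2s)$. Thus the continuous function $\ell(y)=\log F(e^y)$ is midpoint convex, hence convex. The same lemma, applied to $F(U_2)$ with $B=\{1,2\}$ and $x=3$, gives $2F(a)\le F(2a)+F(\delta)$. Letting $\delta\downarrow0$, we get $\ell(y)-\ell(y-\log2)\ge\log2$ for all $y$. By convexity, all slopes of $\ell$ are at least $1$, and $F\in\G$.

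We next prove (iii). For $s,t>0$ and $0<p<1$, the matrix
$$
U_3=\begin{pmatrix}s&ps&pt\\0&s&t\\0&0&t\end{pmatrix}
$$
is a potential, since the rows of its inverse are positive multiples of $(1,-p,0)$, $(0,1,-1)$, $(0,0,1)$. If $F(U_3)$ is a potential, then $F(ps)F(t)\le F(pt)F(s)$. Exchanging $s$ and $t$, we see that $F(pt)/F(t)$ does not depend on $t$. So $F(a)=ca^\beta$, and $\beta\ge1$ by (i).

The converse is known \cite{dms2009}, and it also follows from Theorem \ref{the:2}. Let $U$ be a potential and let $D$ be the diagonal matrix of its column sums. Then $UD^{-1}$ is a bi-potential. For $F(a)=a^\beta$ we have $F(U)=F(UD^{-1})D^\beta$, which is therefore a potential.

\begin{remark}
For $t>s$, the matrix $U_3$ also shows that the entrywise exponential of a potential need not be a potential. The statement on exponentials in \cite[Proposition A.2]{ddmsv} should be read for bi-potentials, which covers its use there.
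\end{remark}

\subsection{Construction of the preserver}

We now prove (ii). Let $F\in\G$. If $F$ is linear, take $\widetilde F=F$. Otherwise, let $\varphi$ be the inverse function of $y\mapsto\log F(e^y)$. It is a concave increasing bijection of $\RR$, and its right derivative $\rho$ takes values in $(0,1]$. So there is a nonzero sub-probability $\sigma$ on $[0,\infty)$ such that
$$
1-\rho(z)=\sigma([0,e^z]),\qquad z\in\RR .
$$
Let $X$ be a logistic random variable, $\PP(X\le t)=e^t/(1+e^t)$, and put $\widetilde\varphi(z)=\EE\,\varphi(z-X)$. This is a smooth increasing bijection of $\RR$. Its derivative $\widetilde\rho$ takes values in $(0,1)$, and
\begin{equation}\label{eq:stieltjes}
1-\widetilde\rho(z)=e^zS(e^z),\qquad\text{where }S(t)=\int\frac{\sigma(db)}{t+b}.
\end{equation}
We define $G$ and $\widetilde F$ by
$$
G\big(e^{\widetilde\varphi(z)}\big)=e^z,\qquad\widetilde F(a)=\int_0^aG(t)\,\frac{dt}t .
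$$
Since $\widetilde\rho<1$, the function $G(t)/t$ is increasing. So the integral converges and $\widetilde F\le G$.

\begin{lemma}
$\widetilde F$ is a preserver.
\end{lemma}

\begin{proof}
At $a=e^{\widetilde\varphi(z)}$ we have $a\widetilde F'=G=e^z$ and $a\widetilde F''/\widetilde F'=1/\widetilde\rho(z)-1>0$. By \eqref{eq:stieltjes},
$$
\frac{\widetilde F'^2}{\widetilde F''}=\frac{G\,\widetilde\rho}{1-\widetilde\rho}=\frac1{S(G)}-G .
$$
The Cauchy--Schwarz inequality gives $2S'^2\le SS''$, which means that $1/S$ is concave. So Theorem \ref{the:2} applies.
\end{proof}

It remains to check \eqref{eq:main}. Let $a=e^{\widetilde\varphi(z)}$, and recall that $F(e^{\varphi(z)})=e^z=G(a)$. Jensen's inequality gives $\widetilde\varphi\le\varphi$, so $F\le G$. Consequently,
$$
\widetilde F(a)\ge\int_{e^{-\e}a}^aF(t)\,\frac{dt}t\ge\e F(e^{-\e}a).
$$
For the upper bound we use that $\varphi$ is increasing and $1$-Lipschitz:
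$$
\widetilde\varphi(z)\ge\varphi(z+\log\e)-\EE(X+\log\e)^+=\varphi(z+\log\e)-\log(1+\e)\ge\varphi(z+\log\e)-\e .
$$
Hence $F(e^\e a)\ge\e e^z=\e G(a)\ge\e\widetilde F(a)$. The proof of Theorem \ref{the:1} is complete.

\section{Laplace transforms, proof of Theorem \ref{the:3}}
\label{sec:4}

Let $F=L-L(0)$, and write $M_k=L^{(k)}(a)$ for the moments of $e^{\zeta a}m(d\zeta)$.

\begin{lemma}\label{lem:moments}
$F$ is a preserver if, for all $a>0$,
\begin{equation}\label{eq:moments}
2\,(M_1M_3-M_2^2)^2\le M_1^2\,(M_2M_4-M_3^2).
\end{equation}
Inequality \eqref{eq:moments} holds for the moments of any positive measure with $M_0M_2\le\frac32M_1^2$.
\end{lemma}

\begin{proof}
Put $A=M_1M_3/M_2^2$. Since $F'=M_1$ and $H=M_1^2/M_2$, we find
$$
\frac{dH}{dF'}=\frac{M_1}{M_2}(2-A),\qquad
\frac d{da}\,\frac{dH}{dF'}=\frac{2(M_1M_3-M_2^2)^2-M_1^2(M_2M_4-M_3^2)}{M_2^4}.
$$
So \eqref{eq:moments} says that $H$ is a concave function of $F'$. As $H>0$ and $F'$ is unbounded, this function is nondecreasing, and hence $A\le2$. On the other hand, $d(aF')/dF'=a+M_1/M_2$ is positive and has derivative $2-A\ge0$. Thus $dH/d(aF')$ is nonincreasing, and Theorem \ref{the:2} applies.

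The Hankel determinant $\det(M_{i+j})_{0\le i,j\le2}$ is nonnegative. After multiplication by $M_2$, this reads
$$
(M_1M_3-M_2^2)^2\le(M_0M_2-M_1^2)(M_2M_4-M_3^2),
$$
which gives the second assertion.
\end{proof}

This proves Theorem \ref{the:3} when $LL''\le\frac32L'^2$. Log-concave densities satisfy only $M_0M_2\le2M_1^2$ in general, so they need a further argument. Multiplication by $e^{\zeta a}$ preserves log-concavity, and therefore the next lemma completes the proof. Its first step is the classical method of counting sign changes, as in \cite{kpb}.

\begin{lemma}
The moments of any integrable log-concave function $\phi$ on $(0,\infty)$ satisfy \eqref{eq:moments}.
\end{lemma}

\begin{proof}
By truncation, we may assume that $\phi$ has bounded support and positive integral. Both \eqref{eq:moments} and the ratio $A=M_1M_3/M_2^2$ are unchanged when $\phi$ is dilated or multiplied by a positive constant.

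\emph{Reduction to $\phi_r(\zeta)=e^{-r\zeta}\ind_{(0,1)}(\zeta)$, $r\in\RR$.} Choose $\psi=Ce^{-s\zeta}$ with the same $M_1,M_2$ as $\phi$. The set $\{\phi>\psi\}$ is a bounded interval, with endpoints $p,q$. So $\int\zeta(\zeta-p)(\zeta-q)(\phi-\psi)\,d\zeta<0$, that is, $M_3(\phi)<M_3(\psi)$. It follows that $1<A(\phi)<A(\psi)=\frac32$.

Now $A(\phi_r)$ tends to $1$ as $r\to-\infty$ and to $\frac32$ as $r\to\infty$. Hence some $\chi=C\phi_r(\cdot/l)$ has the same $M_1,M_2,M_3$ as $\phi$. The set $\{\zeta<l:\phi(\zeta)>\chi(\zeta)\}$ is an interval with endpoints $p'\le q'$ (take $p'=q'$ if it is empty), and $\phi\ge\chi$ on $(l,\infty)$. Therefore
$$
M_4(\phi)-M_4(\chi)=\int\zeta(\zeta-p')(\zeta-q')(\zeta-l)(\phi-\chi)\,d\zeta\ge0 .
$$
So it suffices to prove \eqref{eq:moments} for $\phi_r$.

\emph{The case $r\le0$.} Here $\phi_r$ is a mixture of uniform densities on intervals $(t,1)$, $0\le t<1$. Each of them satisfies the linear inequality $3M_2\le4M_1-M_0$. Hence $3M_0M_2\le4M_0M_1-M_0^2\le4M_1^2$, and Lemma \ref{lem:moments} applies.

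\emph{The case $r>0$.} Let $E_k=\sum_{j\ge k}r^j/j!$, so that $M_k=k!\,r^{-k-1}e^{-r}E_{k+1}$. With
$$
P=3E_2E_4-2E_3^2,\qquad Q=4E_3E_5-3E_4^2,
$$
inequality \eqref{eq:moments} becomes $2P^2\le3E_2^2Q$. Note that $P\ge0$, being a positive multiple of $M_1M_3-M_2^2$. Put $W=2E_4+3E_5$. We claim that
\begin{equation}\label{eq:two}
24P\le5E_2W\qquad\text{and}\qquad W^2\le34Q .
\end{equation}
This is enough, because it gives $2P^2\le\frac{425}{144}E_2^2Q\le3E_2^2Q$.

We check \eqref{eq:two} coefficient by coefficient. Write $b_j=\binom nj$ and $D_k=\sum_{j=k}^{n-k}b_j$. The coefficient of $r^n/n!$ in $E_kE_l$ is $\sum_{j=k}^{n-l}b_j$. Let $x_n$ and $y_n$ be the coefficients of $r^n/n!$ in $5E_2W-24P$ and $34Q-W^2$. Both vanish for $n\le5$, and
$$
x_n=D_2-49b_2+47b_3-15b_4\quad(n\ge6),\qquad y_n=9D_4+136b_3-106b_4\quad(n\ge9).
$$
The first values are
$$
\begin{array}{c|cccccccc}
n&6&7&8&9&10&11&12&13\\\hline
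x_n&30&203&448&786&1287&2134&3751&7059\\
y_n&0&0&196&336&108&1716&8932&30030
\end{array}
$$
The ratio $D_4/b_4$ increases with $n$ and equals $15444/1001>15$ at $n=14$. So for $n\ge14$ we have $D_2\ge D_4\ge15b_4$ and $47b_3\ge49b_2$, which give $x_n\ge0$ and $y_n\ge0$.
\end{proof}

We close this section by showing that Theorem \ref{the:2} is sharp to first order at the identity. For $F(a)=a+\e\psi(a)$ we have $\e H\to1/\psi''$ and $aF'\to a$ as $\e\downarrow0$. So in the limit the criterion asks that $1/\psi''$ be concave. This is the condition of Lata\l a and Oleszkiewicz \cite{lo} for the tensorization of entropies, and the proof below uses the same functional.

\begin{proposition}\label{pro:sharp}
Let $\psi$ be $\C^4$ on $(0,\infty)$ with $\psi''>0$. Assume that $F_\e(a)=a+\e\psi(a)+o(\e)$ pointwise, and that $F_\e$ maps symmetric potentials to potentials along a sequence $\e\downarrow0$. Then $1/\psi''$ is concave.
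\end{proposition}

\begin{proof}
Let $I,J$ be two copies of $\{-1,1\}$, with uniform laws $\mu,\nu$, and let $B=I\cup J$. Given $c>0$, $\theta\in\RR$ and a small $t>0$, set $Z_{ij}=c+t(i+j)+t^2\theta ij>0$. Let $R$ be the symmetric matrix indexed by $B$ with $R_{IJ}=Z$, all other off-diagonal entries equal to $1$, and a large constant diagonal. Then $R^{-1}$ has negative off-diagonal entries and positive row sums.

Add two points $x,y$, and let $M$ be the matrix of the quadratic form
$$
f_B^tR^{-1}f_B+\delta(f_x-\mu f)^2+\delta(f_y-\nu f)^2 .
$$
For small $\delta>0$, $U=M^{-1}$ is a symmetric potential with positive entries. It satisfies $U_{BB}=R$, $U_{xB}=\mu R$, $U_{By}=R\nu$ and $U_{xy}=\mu R\nu$. Since $M_{xy}=0$, we have $(F_\e(U)^{-1})_{xy}=-\e(M\psi(U)M)_{xy}+o(\e)$. Hence
\begin{align*}
0\le\delta^{-2}(M\psi(U)M)_{xy}&=\frac14\sum_{i,j}\big[\psi(Z_{ij})-\psi(c+ti)-\psi(c+tj)+\psi(c)\big]\\
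&=t^4\Big(\tfrac14\psi''''(c)+\theta\psi'''(c)+\tfrac12\theta^2\psi''(c)\Big)+o(t^4).
\end{align*}
As $\theta$ is arbitrary, $2\psi'''^2\le\psi''\psi''''$, which is the assertion.
\end{proof}

For instance, $\e^{-2}(e^{\e^2a}-1)+\e(e^a-1)$ belongs to $\G$, but it is not a preserver when $\e$ is small. So Theorem \ref{the:3} needs some hypothesis on $m$.

\section{Functions of the Green potential in regular open sets}
\label{sec:5}

\subsection{Existence of the semigroup}

We prove Theorem \ref{the:4}(i). By Theorem \ref{the:1}(i), $F$ is increasing and unbounded. Put
$$
Vf(x)=\int_\O F(\gO(x,y))f(y)\,dy .
$$
There are $c\in(0,1]$ and, for each $x\in\O$, a constant $C_x\ge1$ such that
\begin{equation}\label{eq:bounds}
\gO(z,y)\le\Gamma(c\|z-y\|)\ \text{ for all }z,y,\qquad\gO(x,y)\ge\Gamma(C_x\|x-y\|)\ \text{ for $y$ near $x$}.
\end{equation}
By a change of variables, $F(\Gamma(c'\|\cdot\|))$ is locally integrable for every $c'>0$. So the functions $F(\gO(x,\cdot))$, $x\in\O$, are uniformly integrable on compact sets. The kernel $\gO$ is continuous off the diagonal, and our hypotheses on $\O$ imply that $\gO(x,y)\to0$ when $x$ leaves every compact subset of $\O$. Hence $V$ maps $\CK(\O)$ into $\C_0(\O)$.

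\begin{lemma}\label{lem:cmp}
$V$ satisfies the Complete Maximum Principle (CMP): if $f\in\CK(\O)$ and $Vf\le1$ on $\{f>0\}$, then $Vf\le1$ on $\O$.
\end{lemma}

\begin{proof}
We follow \cite{ddmsv} and first show that
\begin{equation}\label{eq:cmp}
\int_\O(Vf-1)^+f\,dx\ge0\qquad\text{for all }f\in\CK(\O).
\end{equation}
Suppose that $\O$ is the interior of a finite union of cubes of a grid. Let $U^h$ be $d^{-1}h^{2-d}$ times the Green matrix of the simple random walk on $h\ZZ^d$, killed on leaving $\O$. It is a symmetric potential. Denote by $x_h$ a lattice point closest to $x$. As $h\to0$ along the refinements of the grid,
$$
U^h(x_h,y_h)\to\gO(x,y)\ \text{ for }x\ne y,\qquad U^h(x_h,y_h)\le\Gamma\big(c'(\|x_h-y_h\|+h)\big),
$$
with $c'>0$ independent of $h$. See \cite[Sections 3.1 and 5]{ddmsv} and \cite[Theorems 4.3.1 and 4.4.4]{ll}.

Since $F$ is a preserver, $h^dF(U^h)$ is a symmetric potential. Apply Lemma \ref{lem:A1}(iv) to this matrix and to the restriction of $f$ to the lattice, and multiply by $h^d$. The above bound gives uniform integrability, so we obtain \eqref{eq:cmp} as $h\to0$. A general $\O$ is an increasing union of sets $\O_n$ of this type, and $g_{\O_n}\uparrow\gO$. Dominated convergence extends \eqref{eq:cmp} to $\O$.

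If $Vf\le1$ on $\{f>0\}$, then \eqref{eq:cmp} and continuity give $Vf\le1$ on $\{f<0\}$. If $f(x)=0$, apply this to $f-\e f_0$, where $0\le f_0\in\CK(\O)$ and $f_0(x)>0$, and let $\e\downarrow0$.
\end{proof}

We use Lion's extension of Hunt's theorem \cite{lion}, see also \cite[Chapter X]{meyer}. It states that a positive operator $V:\CK(\O)\to\C_0(\O)$ satisfying the CMP admits a unique sub-Markov resolvent $(V_\lambda)_{\lambda>0}$ on $\C_0(\O)$ with $Vf=\lim_{\lambda\downarrow0}V_\lambda f$. It remains to prove strong continuity. We adapt the argument of \cite[Lemma 3.8]{ddmsv}.

\begin{lemma}\label{lem:branch}
Let $x\in\O$, and let $\pi$ be a sub-probability on $\O$ with $\pi(Vf)=Vf(x)$ for all $f\in\CK(\O)$. Then $\pi=\delta_x$.
\end{lemma}

\begin{proof}
By monotone convergence, the identity also holds for $f_r=\ind_{B(x,r)}$ with $r$ small. Let $\Lambda(r)=\int_{B(0,r)}F(\Gamma(\|y\|))\,dy$. By \eqref{eq:bounds} and the monotonicity of $F\circ\Gamma$,
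$$
Vf_r\le c^{-d}\Lambda(r)\ \text{ on }\O,\qquad Vf_r(x)\ge C_x^{-d}\Lambda(r).
$$
For $z\ne x$ we have $Vf_r(z)=O(r^d)=o(\Lambda(r))$ as $r\downarrow0$, because $F$ is unbounded. Dividing by $\Lambda(r)$ and using dominated convergence, we get $p=\pi(\{x\})>0$. If $p<1$, then $(\pi-p\delta_x)/(1-p)$ satisfies the same hypothesis and has no atom at $x$, which we have just excluded.
\end{proof}

For $f\in\CK(\O)$ we have $\lambda V_\lambda Vf=Vf-V_\lambda f\to Vf$ as $\lambda\to\infty$. By Lemma \ref{lem:branch}, the only vague limit point of $\lambda V_\lambda(x,\cdot)$ is $\delta_x$. So $\lambda V_\lambda f\to f$ weakly for every $f\in\C_0(\O)$, and the common range of the $V_\lambda$ is dense. The Hille--Yosida theorem provides the Feller semigroup, which is unique because the resolvent is.

\subsection{Characterization up to constants}

We prove Theorem \ref{the:4}(ii). Suppose that $F\asymp F_0\in\G$, and let $\widetilde F$ be the preserver given by Theorem \ref{the:1}(ii) for $F_0$. By \eqref{eq:sub}, $\widetilde F\asymp F$ and $\widetilde F$ satisfies the integrability condition of part (i). This gives one implication.

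Conversely, let $\widetilde F\asymp F$ be as in the statement, and let $V$ be the operator with kernel $\widetilde F(\gO)$. Being the potential of a Feller semigroup, $V$ satisfies the CMP. We use this for cylinders and then consider $\RR^d$. Below, the constants do not depend on $w$, $t$ or $r$.

Let $\O=\{(x_1,x'):\|x'\|<w\}$ and $s=w^{2-d}$, and let $D_t$ be the ball with center $(wt,0)$ and radius $w/4$. By scaling and the eigenfunction expansion in the cross section, there is $\kappa=\kappa(d)>0$ such that
$$
\gO\asymp se^{-\kappa|t-t'|}\quad\text{on }D_t\times D_{t'},\qquad|t-t'|\ge1 .
$$
Choose continuous functions $0\le f_t\le\ind_{D_t}$ with $\int f_t\asymp w^d$. From \eqref{eq:sub} we get, on $D_t$,
$$
Vf_t\le Cw^dF(s),\qquad Vf_{t'}\asymp w^dF\big(se^{-\kappa|t-t'|}\big)\quad\text{for }|t-t'|\ge1 .
$$
Take $t\ge1$ and $p=e^{-\kappa t}$. Then $Vf_t\le C\frac{F(s)}{F(ps)}Vf_{2t}$ on $D_t$, and by the CMP this holds on all of $\O$. Evaluating on $D_0$ gives
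$$
F(ps)^2\le C\,F(s)F(p^2s).
$$
For $e^{-\kappa}\le p\le1$, the same inequality follows from \eqref{eq:sub}.

Thus $\ell(y)=\log F(e^y)$ is midpoint convex up to an additive constant $C_1\ge0$. As in \cite{hu}, it is then close to a convex function. Indeed, let $m$ be the maximum, over an interval, of $\ell$ minus its chord. Reflecting the nearer endpoint through a maximizer gives $m\le m/2+C_1$. So the greatest convex minorant $\ell_0$ of $\ell$ satisfies $\ell-2C_1\le\ell_0\le\ell$.

Finally, take $\O=\RR^d$. By uniqueness, the semigroup commutes with isometries. So it is a rotation invariant convolution semigroup, with characteristic exponent $\Psi\not\equiv0$. The L\'evy--Khintchine formula gives $\Psi(\xi)\ge c\min(\|\xi\|^2,1)$. Hence, for $r\ge1$,
$$
r^dF(r^{2-d})\le C\int e^{-\|y\|^2/r^2}\widetilde F(\Gamma(\|y\|))\,dy=C'r^d\int e^{-r^2\|\xi\|^2/4}\,\frac{d\xi}{\Psi(\xi)}\le C''r^2 .
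$$
So $\ell_0(y)\le y+\log C''$ for $y\le0$. As $\ell_0$ is convex, all its slopes are at least $1$. Therefore $\exp\ell_0(\log a)$ belongs to $\G$ and is comparable to $F$. The proof of Theorem \ref{the:4} is complete.

\appendix
\section{Facts on potential matrices}

The following properties are standard, see \cite[Chapter 2]{book}.

\begin{lemma}\label{lem:A1}
Let $U$ be a potential indexed by $E$.
\begin{enumerate}
\item[(i)] $\det U>0$, and every principal submatrix of $U$ is a potential.
\item[(ii)] For nonempty $B\subset E$ and $x\in E$, the vector $\mu=U_{xB}U_{BB}^{-1}$ is a sub-probability on $B$, and $\mu U_{By}\le U_{xy}$ for all $y\in E$.
\item[(iii)] If $U$ is a bi-potential and $c\ge0$, then $U+c\ind\ind^t$ is a bi-potential.
\item[(iv)] If $U$ is symmetric, then $\langle(Uv-\ind)^+,v\rangle\ge0$ for all $v\in\RR^E$.
\end{enumerate}
\end{lemma}

In (ii), $\mu$ is the hitting distribution of $B$ for the chain started at $x$, and the inequality follows from the strong Markov property. Part (iii) follows from the Sherman--Morrison formula, and (iv) is \cite[Proposition A.1]{ddmsv}. The next result is essentially in \cite{dms2009}, and we include the short proof.

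\begin{lemma}\label{lem:A2}
Let $U$ be a bi-potential, and let $F$ be convex and positive on $(0,\infty)$. Then $K=F(U)$ has positive determinant, and $K^{-1}$ has nonnegative row and column sums.
\end{lemma}

\begin{proof}
Let $M=U^{-1}$ and $N=MK$. For $i\ne j$ we have $U_{ij}=\sum_{k\ne i}p_kU_{kj}$, where $p_k=-M_{ik}/M_{ii}$ is a sub-probability. Since $F(0)=0$, Jensen's inequality gives $N_{ij}\le0$. The row vector $q=\ind^tM$ is nonnegative and $qU=\ind^t$, so the column sums $qK$ of $N$ are positive. Hence $N$ is a nonsingular $M$-matrix, with $\det N>0$ and $N^{-1}\ge0$. It follows that $\det K=\det U\det N>0$ and $K^{-1}\ind=N^{-1}M\ind\ge0$. The statement on column sums follows by transposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chen1} S. Chen. A property concerning the Hadamard powers of inverse $M$-matrices. \emph{Linear Algebra Appl.} 381 (2004), 53--60.

\bibitem{chen2} S. Chen. Proof of a conjecture concerning the Hadamard powers of inverse $M$-matrices. \emph{Linear Algebra Appl.} 422 (2007), 477--481.

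\bibitem{ddmsv} C. Dellacherie, M. Duarte, S. Mart\'inez, J. San Mart\'in and P. Vandaele. Powers of Brownian Green potentials. arXiv:2004.02930 (2020).

\bibitem{dms2009} C. Dellacherie, S. Mart\'inez and J. San Mart\'in. Hadamard functions of inverse $M$-matrices. \emph{SIAM J. Matrix Anal. Appl.} 31 (2009), 289--315.

\bibitem{dms2012} C. Dellacherie, S. Mart\'inez and J. San Mart\'in. Hadamard functions that preserve inverse $M$-matrices. \emph{SIAM J. Matrix Anal. Appl.} 33 (2012), 501--522.

\bibitem{book} C. Dellacherie, S. Mart\'inez and J. San Mart\'in. \emph{Inverse $M$-Matrices and Ultrametric Matrices}. Lecture Notes in Math. 2118, Springer, 2014.

\bibitem{eisenbaum} N. Eisenbaum. Characterization of positively correlated squared Gaussian processes. \emph{Ann. Probab.} 42 (2014), 559--575.

\bibitem{hu} D. H. Hyers and S. M. Ulam. Approximately convex functions. \emph{Proc. Amer. Math. Soc.} 3 (1952), 821--828.

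\bibitem{kpb} S. Karlin, F. Proschan and R. E. Barlow. Moment inequalities of P\'olya frequency functions. \emph{Pacific J. Math.} 11 (1961), 1023--1033.

\bibitem{lo} R. Lata\l a and K. Oleszkiewicz. Between Sobolev and Poincar\'e. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1745, Springer, 2000, 147--168.

\bibitem{ll} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{lion} G. Lion. Familles d'op\'erateurs et fronti\`ere en th\'eorie du potentiel. \emph{Ann. Inst. Fourier} 16, no. 2 (1966), 389--453.

\bibitem{meyer} P.-A. Meyer. \emph{Probability and Potentials}. Blaisdell, 1966.

\bibitem{neumann} M. Neumann. A conjecture concerning the Hadamard product of inverses of $M$-matrices. \emph{Linear Algebra Appl.} 285 (1998), 277--290.

\bibitem{schoenberg} I. J. Schoenberg. Positive definite functions on spheres. \emph{Duke Math. J.} 9 (1942), 96--108.

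\end{thebibliography}

\end{document}
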